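\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\begin{center}
Hyperplane Arrangements, Numbers of Regions, and Gaps in Higher Dimensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Into how many regions can $n$ hyperplanes cut real projective $d$-space?
Martinov answered this for $d=2$. For $n$ large and every
$3 \leq d \leq n^{1/7}$, the possible values above $\frac{5}{4}n^{3/2}$ are
determined exactly. The largest missing value does not depend on $d$ and is
within one of its planar counterpart. The number of missing values is
asymptotic to $\kappa n^{3/2}$ for an explicit constant $\kappa=0.773\ldots$,
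again independent of $d$. For hyperplanes with no common point, the largest
missing value has order $n^{3/2}$ in every fixed dimension.
\end{abstract}

\section{Introduction and Background}

Let $F(n,d)$ be the set of numbers of regions formed by $n$ distinct
hyperplanes in $\RP^d$. For $d \geq 2$ its smallest element is $n$ and its
largest is
\[ M(n,d)=\sum_{i=0}^d \binom{n-1}{i}. \]
An integer between these two which is not in $F(n,d)$ will be called a gap.
Combining Zaslavsky's formula \cite{Z} with a theorem of Beck \cite{Be}, we
find where the gaps end and how many there are, in every dimension, once $n$ is
large. Sending one hyperplane to infinity shows that $F(n+1,d)$ is also the set
of numbers of regions formed by $n$ hyperplanes in $\mathbb{R}^d$, so the
Euclidean problem is included.

The planar problem was raised by Gr\"unbaum \cite{G}, solved by Martinov
\cite{M}, and taken up again by Arnold \cite{A}. There the last gap is about
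$\sqrt{2}\,n^{3/2}$. Salamon and Erd\H{o}s \cite{SE} found a similar pattern,
separated bands followed by a long unbroken run, for the number of lines
spanned by $n$ points. Much less has been published for $d>2$. The least number
of regions for hyperplanes with no common point is treated in \cite{Sha}. The
closest earlier work is that of Shnurnikov \cite{Shn}, who found the first few
values after this minimum and showed that for fixed $d$ almost all integers
between $n$ and $M(n,d)$ occur, so that there are $o(n^d)$ gaps. (His results
are quoted from memory and are not used below.)

Suppose that $n$ is large and $3 \leq d \leq n^{1/7}$. Theorem \ref{exact}
lists all gaps above $\frac54 n^{3/2}$. In particular, if $J$ is the largest
integer with $\binom{J+1}{2} \leq n-3$, then every integer from $(J+1)(n-J)$ to
$M(n,d)$ is a number of regions, while one of the two preceding integers is
not. Theorem \ref{count} shows that the total number of gaps is asymptotic to
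\[ \left( \frac23+\frac{1}{\sqrt2}-\frac{1}{\sqrt6}-\frac{1}{3\sqrt3} \right)
n^{3/2}. \]
Theorem \ref{essential} shows that the exponent $3/2$ persists when the
hyperplanes are required to have no common point. Below $\frac54 n^{3/2}$ the
set $F(n,d)$ is determined here only up to $o(n^{3/2})$ elements.

The proof has two parts. Poincar\'e polynomials multiply, up to degree $d$,
when arrangements are placed in mutually general position. Section \ref{many}
uses this to turn the construction of arrangements into a problem of making
change, which a greedy algorithm solves. Section \ref{few} shows that an
arrangement with few regions has almost all of its hyperplanes in one pencil,
and bounds its number of regions in terms of the restriction to a generic
member of that pencil. These bounds do not involve the dimension.

\section{Counting Regions of Real Arrangements} \label{basic}

We first recall some standard facts, for which see \cite{OT} or \cite{St}. An
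arrangement $\A$ is a non-empty finite set of hyperplanes in $\RP^d$, or
equivalently of linear hyperplanes in $W=\mathbb{R}^{d+1}$. Let $f(\A)$ be its
number of regions in $\RP^d$, which is half its number of chambers in $W$. The
flats of $\A$ are the intersections in $W$ of its subsets. Its rank is the
codimension of the smallest flat, and $\A$ is essential if its rank is $d+1$.
An arrangement of rank $\rho$ may be viewed in $\RP^{e}$ for any
$e \geq \rho-1$ without changing $f(\A)$. Hence
$F(n,d) \subseteq F(n,d+1)$.

With $\mu$ the M\"obius function of the lattice of flats, the Poincar\'e
polynomial is
\[ P_{\A}(t)=\sum_X |\mu(W,X)|\, t^{\mathrm{codim}(X)}. \]
Order $\A$ linearly. A broken circuit is a minimal dependent set with its first
element removed, and an NBC set is a subset of $\A$ containing no broken
circuit. The NBC sets are independent and form a simplicial complex, which is a
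cone with apex the first hyperplane. The coefficient $[t^i]P_{\A}$ counts those
of size $i$. Zaslavsky's theorem \cite{Z} states that $P_{\A}(1)=2f(\A)$. Thus
$P_{\A}(t)/(1+t)$ is a polynomial of degree at most $d$ with non-negative
coefficients summing to $f(\A)$, and
\begin{equation} \label{coef}
f(\A)=[t^d]\,\frac{P_{\A}(t)}{1-t^2}.
\end{equation}
For a hyperplane $H \notin \A$, let $\A^H$ be the arrangement of traces of $\A$
on $H$. Its regions correspond to the regions of $\A$ met by $H$, so
\begin{equation} \label{dr}
f(\A \cup \{H\})=f(\A)+f(\A^H).
\end{equation}

\begin{lemma} \label{min} (\cite{Sha}) An arrangement of $N$ hyperplanes and
rank $\rho \geq 2$ has at least $2^{\rho-2}(N-\rho+2)$ regions. If
$\rho \geq 4$ it has at least $4N-8$ regions.
\end{lemma}

\begin{proof}
Start with $\rho$ independent hyperplanes, which give $2^{\rho-1}$ regions. The
restriction to each further hyperplane has rank $\rho-1$, so by (\ref{dr}) that
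hyperplane adds at least $2^{\rho-2}$ regions. The resulting bound is
non-decreasing in $\rho$ for $\rho \leq N$.
\end{proof}

Two planar results will be used without proof. Martinov's theorem is stated in
terms of the missing values.

\begin{prop} \label{martinov} (\cite{M}) For $n \geq 3$, the integers between
$n$ and $M(n,2)$ which are not in $F(n,2)$ are the elements of the sets
\[ G_j=\left\{ jn-b \ :\ j(j+1)-n+1 \leq b \leq \binom{j+1}{2}-2 \right\},
\qquad j \geq 1. \]
\end{prop}

The set $G_j$ is non-empty exactly when $\binom{j+1}{2} \leq n-3$. In that case
$j<\sqrt{2n}$, and its elements lie strictly between $(j-1)n$ and
$(j+1)n-j(j+1)$.

\begin{prop} \label{beck} (\cite{Be}, in dual form) There is an absolute
constant $c>0$ such that $n$ lines in $\RP^2$, at most $n-k$ of which pass
through any one point, have at least $cnk$ intersection points.
\end{prop}

A line arrangement has $1+\sum_v (m_v-1)$ regions, where $m_v$ is the number of
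lines through the intersection point $v$. So the lines in Proposition
\ref{beck} form more than $cnk$ regions.

\vspace{1ex}

{\bf Definition 1:} A generic union of arrangements $\A_1,\ldots,\A_s$ in
$\RP^d$ is the union of images of the $\A_i$ under generic invertible linear
maps of $W$. The $\A_i$ are called its pieces. A piece consisting of one
hyperplane is called a single.

\begin{lemma} \label{product} If $\A$ is a generic union of $\A_1,\ldots,\A_s$,
then
\[ P_{\A}(t) \equiv P_{\A_1}(t) \cdots P_{\A_s}(t) \pmod{t^{d+1}}. \]
\end{lemma}

\begin{proof}
For generic maps, any choice of a flat $X_i$ from each piece has an
intersection of codimension $\min(d+1,\sum_i \mathrm{codim}(X_i))$. If the sum
is at most $d$, it follows that a hyperplane of the $i$th piece contains the
intersection only if it contains $X_i$. So the flats of $\A$ of codimension at
most $d$ correspond bijectively to such choices, and the interval below such a
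flat is the product of the intervals below the $X_i$. The M\"obius function is
multiplicative on products.
\end{proof}

{\bf Definition 2:} For $2 \leq \rho \leq d$ and $m \geq \rho$, a star of size
$m$ and rank $\rho$ consists of $m$ hyperplanes which contain a common subspace
of codimension $\rho$ and are otherwise generic. A star of rank two is called a
pencil.

\vspace{1ex}

The NBC sets of a star which avoid the first hyperplane are those of size less
than $\rho$. Its Poincar\'e polynomial is therefore
\begin{equation} \label{star}
(1+t)\sum_{i<\rho} \binom{m-1}{i}t^i.
\end{equation}

\section{Constructing Arrangements with Many Regions} \label{many}

This section shows that no gap exceeds $M(n,2)$. For use in Section \ref{ess}
the construction is carried out with a weight. Let $\omega(t)$ be either $1$ or
$\alpha+t$ for a positive integer $\alpha$. In the first case put $\alpha=1$.
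Define
\[ f_{\omega}(\A)=[t^d]\,\frac{\omega(t)P_{\A}(t)}{1-t^2}. \]
Then $f_1=f$, and in general
$\alpha f(\A) \leq f_{\omega}(\A) \leq 2\alpha f(\A)$.

\begin{prop} \label{greedy} Let $n$ be sufficiently large in terms of $\alpha$,
and let $3 \leq d \leq n^{1/7}$. For every integer $y$ with
$\frac12 M(n,d-1) \leq y \leq M(n,d)$ there is an arrangement $\A$ of $n$
hyperplanes in $\RP^d$ with
\[ 0 \leq f_{\omega}(\A)-y<\alpha. \]
It can be taken to be a generic union of stars and at least $n^{1/3}$ singles.
\end{prop}

\begin{proof}
Step 1: A first approximation. For $K \leq n-2$ let $\A_K$ be a generic union
of a pencil of size $m=n-K$ and $K$ singles. By Lemma \ref{product},
\begin{equation} \label{AK}
f_{\omega}(\A_K)=[t^d]\,\frac{\omega(t)(1+(m-1)t)(1+t)^K}{1-t}.
\end{equation}
Put $K_0=\lceil n^{2/5} \rceil$ if $d \leq 20$ and
$K_0=\lceil n^{9/10} \rceil$ otherwise. Since $K_0 \geq 3d$,
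\[ f(\A_{K_0}) \leq n\sum_{i \leq d-1}\binom{K_0}{i}
\leq 2n\binom{K_0}{d-1}
\leq 2n\left(\frac{K_0}{n-1}\right)^{d-1}M(n,d-1). \]
The factor in front of $M(n,d-1)$ is $O(n^{-1/5})$ uniformly in $d$, so
$f_{\omega}(\A_{K_0})<y$. On the other hand
$f_{\omega}(\A_{n-2}) \geq M(n,d)$. Fix $K$ with $K_0<K \leq n-2$ and
\[ f_{\omega}(\A_{K-1})<y \leq f_{\omega}(\A_K). \]
Call $f_{\omega}(\A)-y$ the excess of $\A$, and write
$\Sigma=\sum_{i \leq d-3}\binom{K}{i}$. By (\ref{AK}), the excess of $\A_K$ is
less than
\begin{equation} \label{excess}
f_{\omega}(\A_K)-f_{\omega}(\A_{K-1})
=(m-1)\,[t^{d-2}]\,\frac{\omega(t)(1+t)^{K-1}}{1-t}
\leq 2\alpha(m-1)K\Sigma.
\end{equation}

Step 2: The moves. Let $V=d+3+\lceil 3\sqrt{K}+2n^{1/3} \rceil$. For
$2 \leq \rho \leq d$ and $\rho \leq v \leq V$, the move $(v,\rho)$ replaces
$v+1$ singles by a star of size $v+1$ and rank $\rho$, and forms the generic
union again. At most $3d^2\log n$ moves will be made. For large $n$,
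\begin{equation} \label{budget}
(3d^2\log n+1)(V+1) \leq \frac{K}{4d}.
\end{equation}
Indeed if $d \leq 20$ then $V=O(K^{5/6})$. If $d>20$ then $V=O(\sqrt K)$ and
$d^3\log n \leq n^{3/7}\log n=o(\sqrt K)$.

At any stage set aside $V+1$ singles, and let $Q(t)$ be the product of the
Poincar\'e polynomials of all the other pieces. Let
$q_j=[t^j]\,\omega(t)Q(t)/(1-t)$, which is zero for $j<0$ and is $\alpha$ for
$j=0$. By Lemma \ref{product} and (\ref{star}), the move $(v,\rho)$ lowers
$f_{\omega}$ by
\[ \Delta(v,\rho)=[t^d]\,\frac{\omega(t)Q(t)}{1-t}\,(1+t)^{V-v}
\sum_{i \geq \rho}\binom{v}{i}t^i
=\sum_{\substack{T \subseteq [V] \\ |T \cap [v]| \geq \rho}} q_{d-|T|}, \]
where $[v]=\{1,\ldots,v\}$.

Step 3: Comparing the moves. We claim that at every stage
\begin{enumerate}
\item[(a)] $\Delta(d,d)=\alpha$;
\item[(b)] $\Delta(v+1,\rho) \leq (d+1)\Delta(v,\rho)$ for $\rho \leq v<V$;
\item[(c)] $\Delta(\rho-1,\rho-1) \leq 2\Delta(V,\rho)$ for
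$3 \leq \rho \leq d$;
\item[(d)] $\Delta(V,2) \geq 2\alpha(m-1)K\Sigma$.
\end{enumerate}

In (a) only $T=[d]$ contributes. For (b), a set with at least $\rho$ elements
in $[v+1]$ has at least $\rho$ elements in $[v+1] \setminus \{i\}$ for some
$i \leq \rho+1$. By symmetry each of these $\rho+1$ conditions gives the sum
$\Delta(v,\rho)$.

For (c), note that $Q$ counts by size the faces of a simplicial complex on at
most $n-2$ vertices. So each coefficient of $Q$ is at most $n-2$ times the
previous one, and each coefficient of $\omega Q$ is at most $n-1$ times the
previous one. Hence $q_{j+1} \leq nq_j$ for $j \geq 0$. Since
$3 \leq \rho \leq V-3$, we have $\binom{V}{\rho} \geq \binom{V}{3} \geq n$, and
so
\[ q_{d-\rho+1} \leq \binom{V}{\rho}q_{d-\rho} \leq \Delta(V,\rho). \]
The left side is the term $T=[\rho-1]$ of $\Delta(\rho-1,\rho-1)$. Every other
term has $|T| \geq \rho$ and also occurs in $\Delta(V,\rho)$. This proves (c).

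For (d), the pieces making up $Q$ include the original pencil and, by
(\ref{budget}), a number $K' \geq K-K/(4d)$ of singles. For $i \leq d$,
\[ \binom{K'}{i}\Big/\binom{K}{i} \geq 1-\frac{i(K-K')}{K-d} \geq \frac12. \]
As $Q(t) \geq (m-1)t(1+t)^{K'}$ coefficientwise, it follows that
$q_{d-2} \geq \alpha(m-1)\Sigma/2$. Now
$\Delta(V,2) \geq \binom{V}{2}q_{d-2}$ and $\binom{V}{2} \geq 4K$, which gives
(d).

Step 4: The greedy algorithm. Start from $\A_K$, and suppose that the current
excess $E$ is at least $\alpha$. List the numbers $\Delta(v,\rho)$ in the order
\[ (d,d),\ldots,(V,d),\ (d-1,d-1),\ldots,(V,d-1),\ \ldots,\ (2,2),\ldots,(V,2).
\]
The first term is at most $E$ by (a). The last exceeds $E$ by (d) and
(\ref{excess}). By (b) and (c) each term is at most $d+1$ times the one before.
So the last term not exceeding $E$ is at least $E/(d+1)$. Make that move. The
new excess is non-negative and at most $E(1-\frac{1}{d+1})$. Initially
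$E \leq 2\alpha n^d$, so the excess falls below $\alpha$ within $3d^2\log n$
moves. By (\ref{budget}), at least $K/2 \geq n^{1/3}$ singles remain.
\end{proof}

Taking $\omega=1$ in each of the dimensions $3,\ldots,d$ shows that $F(n,d)$
contains all integers from $M(n,2)$ to $M(n,d)$. Thus for $n$ large and
$3 \leq d \leq n^{1/7}$, every gap belongs to one of the sets $G_j$.

\section{Arrangements with Few Regions} \label{few}

It remains to decide which elements of the $G_j$ are numbers of regions in
higher dimensions. No upper bound on $d$ is needed in this section. The main
tool is the following two-sided estimate.

\begin{lemma} \label{pencil} Let $\A$ have $n$ hyperplanes, and let $L$ be a
flat of codimension two lying on exactly $n-k$ of them. Let $H$ be a generic
hyperplane containing $L$, and put $a=f(\A^H)$. Then $\A^H$ has $k+1$
hyperplanes and rank one less than that of $\A$, and
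\[ (n-k)a \leq f(\A) \leq na. \]
\end{lemma}

\begin{proof}
Identify hyperplanes with linear forms defining them. Let $\ell$ be the
two-dimensional space of forms vanishing on $L$, let $p \in \ell$ define $H$,
and let $\B$ be the set of the $k$ forms of $\A$ outside $\ell$. Genericity
means that the span of a subset of $\A$ contains $p$ only if it contains
$\ell$. So the dependencies among the traces on $H$, and hence $a$, do not
depend on the choice of $H$. Two forms of $\A$ have the same trace only when
both lie in $\ell$, so there are $k+1$ traces. The rank drops by one because
$p$ is in the span of $\A$.

The hyperplanes of $\A$ through $L$ cut $\RP^d$ into $n-k$ wedges. Each wedge
contains $H \setminus L$ for some generic $H$, and hence contains at least $a$
regions of $\A$. This gives the lower bound.

For the upper bound choose $p_0 \in \A \cap \ell$ and let
$\A_0=\B \cup \{p_0\}$. Add the other $n-k-1$ hyperplanes one at a time. A
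hyperplane continues to meet every region that it meets when it is turned
slightly about $L$ into generic position. So by (\ref{dr}) each adds at most
$a$ regions, and it suffices to prove that $f(\A_0) \leq (k+1)a$.

Order $\A_0$ with $p_0$ first, and index $\A^H$ by the same ordered set. Call
$S \subseteq \B$ admissible if $S \cup \{p_0\}$ is an NBC set of $\A_0$. There
are $f(\A_0)$ admissible sets. Call an admissible set good if
$\mathrm{span}(S) \cap \ell=0$.

If $S$ is good, then $S \cup \{p_0\}$ is an NBC set of $\A^H$. For otherwise
$\A^H$ has a circuit $C$ whose broken circuit $T$ lies in $S$. Some non-trivial
combination of the forms in $C$ is then a multiple of $p$. If that multiple is
zero, $C$ is a circuit of $\A_0$, contrary to admissibility. If it is not zero,
the span of $C$ contains $\ell$. It then contains
$\mathrm{span}(T) \oplus \ell$, of dimension $|T|+2>|C|$, which is impossible.
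So there are at most $a$ good sets.

If $S$ is admissible but not good, then $\mathrm{span}(S) \cap \ell$ is
one-dimensional, since it misses $p_0$. Expand a generator in terms of $S$ and
delete from $S$ an element with non-zero coefficient. The result is good. Each
good set arises in this way from at most $k$ admissible sets, so
$f(\A_0) \leq (k+1)a$.
\end{proof}

Suppose that $f(\A)=O(n^{3/2})$, and choose $L$ to lie on as many hyperplanes
as possible. The section of $\A$ by a generic plane consists of $n$ lines, at
most $n-k$ of them concurrent, and has at most $f(\A)$ regions. Proposition
\ref{beck} gives $k=O(\sqrt n)$. Lemma \ref{pencil} then gives
\begin{equation} \label{slope}
0 \leq an-f(\A) \leq ka, \qquad a=\frac{f(\A)}{n}+O(1).
\end{equation}

Adding a hyperplane which raises the rank doubles the number of regions. Hence
$2F(n-1,2) \subseteq F(n,3)$. The next lemma says which planar gaps are filled
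in this way.

\begin{lemma} \label{double} For large $n$, an element $jn-b$ of $G_j$ lies in
$2F(n-1,2)$ if and only if $j$ and $b$ are even and
\[ \frac{j^2}{4}+\frac{3j}{2}-2 \leq b \leq \frac{j^2}{2}. \]
\end{lemma}

\begin{proof}
By Proposition \ref{martinov}, the elements of $F(n-1,2)$ below $n^{3/2}$ are
those in the intervals $[i(n-i),\ in-i-\binom{i+1}{2}+1]$ with
$1 \leq i<\sqrt{2n}$. Put $a=2i$. Their doubles are the even numbers from
$an-a^2/2$ to $an-a^2/4-3a/2+2$. These lie below $G_j$ if $a \leq j-1$. They
lie above $G_j$ if $a \geq j+1$, since then
$an-a^2/2 \geq (j+1)n-j(j+1)$. So only $a=j$ is relevant.
\end{proof}

\begin{prop} \label{necessary} There are absolute constants $C$ and $j_0$ such
that the following holds for large $n$ and all $d \geq 3$. If $j \geq j_0$ and
$jn-b \in G_j \cap F(n,d)$, then either
\begin{enumerate}
\item $jn-b \in 2F(n-1,2)$, or
\item $j \not\equiv 2 \pmod 3$ and $0 \leq b \leq j^2/3+Cj$, or
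\item $0 \leq b \leq j^2/4+Cj$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f(\A)=jn-b$, take $L,H,k,a$ as in (\ref{slope}), and put $N=k+1$. The rank
of $\A$ is at least four because $f(\A) \notin F(n,2)$. So $\A^H$ has rank at
least three. We first show that either the first conclusion holds, or
\begin{equation} \label{kbound}
k \leq \frac a4+C, \qquad \mbox{or} \qquad
k \leq \frac a3+C \ \mbox{ and } \ a \not\equiv 2 \!\!\pmod 3.
\end{equation}

If $\A^H$ has rank at least four this follows from Lemma \ref{min}, and if
$a \geq 4N$ it is clear. So view $\A^H$ as an arrangement of $N$ lines with
$a<4N$. Let $i \geq 1$ be the number of lines missing a point of largest
multiplicity. Proposition \ref{beck} gives $i<4/c$, and Lemma \ref{pencil}
gives $a \geq (N-i)(i+1)$. If $i \geq 3$ then $a \geq 4(N-4/c)$, which gives
the first alternative in (\ref{kbound}). If $i=2$ then $a$ is $3N-6$ or $3N-5$
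by (\ref{dr}), which gives the second.

Suppose that $i=1$. Then $\A$ has rank four, and all but one of the traces on
$H$ form an arrangement of rank two. If the exceptional trace comes from a
hyperplane not containing $L$, deleting that hyperplane lowers the rank of $\A$
to three, so $f(\A) \in 2F(n-1,2)$. Otherwise the exceptional trace is $L$. In
the notation of Lemma \ref{pencil}, the span of $\B$ then does not contain
$\ell$, so it does not contain $p$, and it has dimension two. Thus $\A$ is the
direct sum of two pencils and $f(\A)=2k(n-k)$. Two planar pencils of sizes $k$
and $n-k$ with one line in common have $n-1$ lines and $k(n-k)$ regions. So
again $f(\A) \in 2F(n-1,2)$.

Now assume (\ref{kbound}). By (\ref{slope}) it is enough to show that $a=j$. We
have $a=j+O(1)$, and $a \geq j$ because $an \geq f(\A)>(j-1)n$. If
$a \geq j+1$, then
\[ j(j+1)<an-f(\A) \leq ka \leq j^2/3+O(j), \]
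which is false for $j \geq j_0$.
\end{proof}

The last two conditions in Proposition \ref{necessary} are close to being
sufficient.

\begin{prop} \label{sufficient} For each integer $\alpha \geq 3$ there is a
constant $C_{\alpha}$ such that the following holds for large $n$. Let
$1 \leq j \leq 2\sqrt n$, with $j \not\equiv 2 \pmod 3$ if $\alpha=3$. Then
$jn-b \in F(n,3)$ for all integers $b$ with
\[ \frac{j^2}{2\alpha}+C_{\alpha}j \leq b \leq \frac{j^2}{\alpha}-C_{\alpha}j. \]
\end{prop}

\begin{proof}
Implied constants may depend on $\alpha$. Enlarging $C_{\alpha}$, we may assume
that $j$ is large. Put $s=\alpha-1$. Take generic linear forms
$e_1,\ldots,e_s$ on $\mathbb{R}^3$, and for $h<i$ let $\ell_{hi}$ be the line
$e_h=e_i$ in $\RP^2$. Given a line arrangement $\B$, regard its lines as planes
in $\RP^3$ whose equations omit the last coordinate $z$, and adjoin the $s$
planes $z=e_i$. By (\ref{dr}) the resulting arrangement $\A$ satisfies
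\begin{equation} \label{sum}
f(\A)=f(\B)+\sum_{i=1}^s f(\B \cup \{\ell_{hi}:h<i\}).
\end{equation}
This is a sum over $\alpha$ line arrangements. A line $\ell_{hi} \notin \B$
occurs in exactly one of them.

Write $j=\alpha(k+1)+\beta$ with $0 \leq \beta \leq s$. The hypothesis ensures
that $\beta \leq \binom{s}{2}$. Choose a set $U$ of $\max(\beta,1)$ of the
lines $\ell_{hi}$, including $\ell_{12}$. Choose a point $x$, generic on
$\ell_{12}$ if $\beta=0$ and generic in the plane otherwise. Let
$k'=k-\binom s2+|U|$ and $m=n-k-s$. Then $m \geq \binom{k'}{2}$, because
$k \leq 2\sqrt n/3$. For integers $0 \leq \delta \leq s$ and
$0 \leq \eta \leq \binom{k'}{2}-s$, let $\B$ consist of
\begin{enumerate}
\item the lines $\ell_{hi}$ not in $U$;
\item lines $g_1,\ldots,g_{k'}$, generic except that for $i \leq \delta$ the
lines $g_{2i-1}$ and $g_{2i}$ pass through a generic point $y_i$ of
$\ell_{12}$;
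\item $m$ lines through $x$, of which $\eta$ join $x$ to distinct points
$g_h \cap g_i$ other than $y_1,\ldots,y_{\delta}$, and the rest are generic.
\end{enumerate}

A joining line contains no further crossing $v \neq x$ of the lines $\ell$ and
$g$. Indeed one of $g_h,g_i$ misses $v$. Moving that line, subject to its
constraint, fixes $v$ and slides $g_h \cap g_i$ along the other line, which
misses $x$. So the three points are generically not collinear.

Compute each term of (\ref{sum}) by (\ref{dr}), inserting first the lines
$\ell$, then the lines $g$, and then the lines through $x$. Each line adds as
many regions as it has distinct points on earlier lines. When $\delta=\eta=0$,
the first two groups contribute $\alpha k^2/2+O(k)$ in total. Each line through
$x$ after the first contributes $\alpha(k+1)+\beta=j$ in total, and the first
contributes $j+O(1)$. So in this case $f(\A)$ equals
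\[ f_0=mj+\frac{\alpha k^2}{2}+O(k)=jn-\frac{j^2}{2\alpha}+O(j). \]
Each point $y_i$ lowers by one the single term containing $\ell_{12}$. Each
joining line lowers all $\alpha$ terms by one. So in general
$f(\A)=f_0-\delta-\alpha\eta$. These values are all the integers from $f_0$
down to
\[ f_0-s-\alpha\left(\binom{k'}{2}-s\right)=jn-\frac{j^2}{\alpha}+O(j), \]
as required.
\end{proof}

\section{Locating and Counting the Gaps} \label{gaps}

The results of Sections \ref{many} and \ref{few} can now be combined.

\begin{theorem} \label{exact} There is an absolute constant $n_0$ such that the
following holds for $n \geq n_0$ and $3 \leq d \leq n^{1/7}$. An integer
between $\frac54 n^{3/2}$ and $M(n,d)$ fails to be the number of regions of $n$
hyperplanes in $\RP^d$ if and only if it has the form $jn-b$ with $j \geq 1$,
\[ j(j+1)-n+1 \leq b \leq \binom{j+1}{2}-2, \]
and either $j$ odd, or $b$ odd, or $b>j^2/2$.

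In particular, let $J$ be the largest integer with $\binom{J+1}{2} \leq n-3$.
The largest gap is
\[ \left\{ \begin{array}{ll}
(J+1)(n-J)-2 & \mbox{if $J$ is even, $n$ is odd and $n \geq J^2/2+J+1$,}\\
(J+1)(n-J)-1 & \mbox{otherwise.}
\end{array} \right. \]
\end{theorem}

\begin{proof}
By Propositions \ref{martinov} and \ref{greedy}, only elements $jn-b$ of the
sets $G_j$ need to be considered. If such an element is at least
$\frac54 n^{3/2}$, then $j \geq \frac54\sqrt n-1$, and so
\[ b>j^2-n \geq \left(\frac{9}{25}-o(1)\right)j^2. \]
Since $9/25>1/3$, the last two cases of Proposition \ref{necessary} are
impossible. Hence $jn-b$ lies in $F(n,d)$ exactly when it lies in $2F(n-1,2)$.
The lower bound on $b$ in Lemma \ref{double} holds automatically, and the first
assertion follows.

The largest element of $G_J$ is $(J+1)(n-J)-1$, for which $b=J(J+1)-n+1$. It is
a number of regions exactly when $J$ is even, $n$ is odd and $b \leq J^2/2$. In
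that case $b+1$ is odd and at most $\binom{J+1}{2}-2$, so the next smaller
integer is a gap.
\end{proof}

\begin{theorem} \label{count} As $n \to \infty$, uniformly for
$3 \leq d \leq n^{1/7}$, the number of gaps is $(\kappa+o(1))n^{3/2}$, where
\[ \kappa=\frac23+\frac{1}{\sqrt2}-\frac{1}{\sqrt6}-\frac{1}{3\sqrt3}. \]
\end{theorem}

\begin{proof}
All gaps lie in the disjoint sets $G_j$. Since $|G_j|=n-\binom{j+1}{2}-2$ when
$G_j$ is non-empty, these have $(\frac23\sqrt2+o(1))n^{3/2}$ elements in total.
For fixed $0<\gamma \leq \frac12$, the number of elements $jn-b$ with
$0 \leq b \leq \gamma j^2$ is $(I(\gamma)+o(1))n^{3/2}$, where
\[ I(\gamma)=\int_0^{(1-\gamma)^{-1/2}}
\left(\gamma u^2-\max(0,u^2-1)\right)du
=\frac23\left(\frac{1}{\sqrt{1-\gamma}}-1\right). \]
These elements are asymptotically equidistributed among the residue classes of
$j$ modulo $6$ and $b$ modulo $2$. Altering the range of $b$ by $O(j)$ for each
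$j$, or omitting boundedly many $j$, affects only $O(n)$ elements.

Fix $R$ and apply Proposition \ref{sufficient} with $\alpha=3$ and with
$\alpha=4,8,\ldots,2^R$. Together with Lemma \ref{double} and Proposition
\ref{necessary}, this shows that the elements of the $G_j$ lying in $F(n,d)$
are
\begin{enumerate}
\item those with $0 \leq b \leq j^2/4$;
\item those with $j^2/4<b \leq j^2/3$ for which $j \not\equiv 2 \pmod 3$ or $j$
and $b$ are both even;
\item those with $j^2/3<b \leq j^2/2$ for which $j$ and $b$ are both even.
\end{enumerate}
The exceptions to this description are $O_R(n)$ elements, together with some
having $0 \leq b \leq j^2/2^{R+1}$. Since $I(\gamma) \to 0$ as $\gamma \to 0$
and $R$ is arbitrary, there are $o(n^{3/2})$ exceptions.

The congruence conditions in the second and third cases have densities $3/4$
and $1/4$. Therefore
\[ \kappa=\frac23\sqrt2-I(\tfrac14)
-\frac34\left(I(\tfrac13)-I(\tfrac14)\right)
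-\frac14\left(I(\tfrac12)-I(\tfrac13)\right), \]
which simplifies to the stated value.
\end{proof}

{\bf Remarks:}
\begin{enumerate}
\item In the plane the number of gaps is asymptotic to
$\frac23\sqrt2\,n^{3/2}=0.942\ldots n^{3/2}$. So about 82 percent of the planar
gaps survive. By Proposition \ref{necessary} these remain gaps for all $d$,
however large.

\item The bound $d \leq n^{1/7}$ is used only in Proposition \ref{greedy} and
has not been optimized. Some restriction is necessary. An arrangement of rank
$n$ has $2^{n-1}$ regions. One of rank $n-1$ has a unique circuit, say of size
$s$, and has $2^{n-1}-2^{n-s}$ regions. One of smaller rank has at most
$M(n,n-3)=2^{n-1}-n$ regions. So $2^{n-1}-3$ is a gap whenever
$d \geq n-2 \geq 2$. We do not know whether Theorem \ref{exact} holds for all
$3 \leq d \leq n-3$.
\end{enumerate}

\section{Essential Arrangements} \label{ess}

Small values in $F(n,d)$ were obtained above from arrangements of small rank.
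If only essential arrangements are allowed, the last missing value does depend
on $d$, but its order in $n$ is unchanged.

\begin{theorem} \label{essential} Fix $d \geq 3$ and $0<\varepsilon<1$, and let
$n$ be sufficiently large. Every integer between $2^d n^{3/2}$ and $M(n,d)$ is
the number of regions of an essential arrangement of $n$ hyperplanes in
$\RP^d$. No integer which is congruent to $1$ modulo $n$ and less than
$(1-\varepsilon)2^{d/2-1}n^{3/2}$ is such a number.
\end{theorem}

\begin{proof}
For the second assertion let $\A$ be essential, with $f(\A)$ below the stated
bound. In (\ref{slope}) the restriction $\A^H$ has rank $d$, so Lemma \ref{min}
gives $k \leq a/2^{d-2}+d$. Hence
\[ 0 \leq an-f(\A) \leq (1-\varepsilon)^2n+O(\sqrt n)<n-1, \]
and $f(\A) \not\equiv 1 \pmod n$.

For the first assertion let $2 \leq e<d$, and put $r=d-e$, $N_e=n-r-1$ and
$\alpha=2^{r+1}-1$. Let $\B$ be an essential arrangement of $N_e$ hyperplanes
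in $\RP^e$, and let $h$ be a linear form defining a further hyperplane $H$.
Introduce coordinates $z_1,\ldots,z_r$, and adjoin to $\B$ the $r+1$ forms
$z_1,\ldots,z_r$ and $h-z_1-\cdots-z_r$. This gives an essential arrangement
$\A$ of $n$ hyperplanes in $\RP^d$. Over a chamber of $\B$ the new forms take
every non-constant sign pattern. They take a constant pattern exactly when $h$
has that sign somewhere on the chamber. So
\[ f(\A)=\alpha f(\B)+f(\B^H). \]
For generic $H$ this equals $f_{\omega}(\B)$ with $\omega=\alpha+t$, by
(\ref{coef}), (\ref{dr}) and Lemma \ref{product}.

Suppose that $\B$ is a generic union with at least $e\alpha$ singles, and that
$H$ is generic. We claim that $f(\A)$ can be lowered by any $\delta<\alpha$.
Choose $\delta$ disjoint groups of $e$ singles. In each group in turn, replace
the last hyperplane by a generic one through the point $x$ where the other
$e-1$ meet $H$. The point $x$ lies on no further hyperplane, so it is not a
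flat of the rest of $\B$. The new hyperplane is therefore generic with respect
to the rest of $\B$, and $f(\B)$ is unchanged. In $\B \cup \{H\}$ the only
change among flats of codimension at most $e$ is that $e+1$ points with
$|\mu|=1$ merge into one with $|\mu|=e$. By (\ref{coef}) and (\ref{dr}),
$f(\B^H)$ drops by one. This proves the claim.

For $e \geq 3$, the claim and Proposition \ref{greedy} give all integers from
$\frac12 M(N_e,e-1)$ to $M(N_e,e)$. For $e=2$, let $\B$ be a generic union of
$2\alpha$ singles with an arbitrary arrangement of $N_2-2\alpha$ lines. By
(\ref{dr}) the singles add a fixed number $O(n)$ of regions. So by Proposition
\ref{martinov}, $f(\B)$ takes every value from $2n^{3/2}$ to $M(N_2,2)$. Here
$f(\A)=\alpha f(\B)+N_2-\delta$ with $\alpha=2^{d-1}-1$, and this gives all
integers from $2^dn^{3/2}$ to $M(N_2,2)$. Finally, Proposition \ref{greedy} with
$\omega=1$ gives all integers from $\frac12 M(n,d-1)$ to $M(n,d)$. Those
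arrangements are essential because they contain more than $d$ singles. For
large $n$ consecutive ranges overlap, which completes the proof.
\end{proof}

\end{document}
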